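\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\im}{Im}

\title[Gautschi's Endpoint Inequality]
{The Exact Range and the Monotonicity of Gautschi's Endpoint Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For real $\alpha<\beta$ and $0<c<1$, consider the polynomials $\pi_n$
orthogonal on $[-c,c]$ for the weight $(1-x)^\alpha(1+x)^\beta$, and the quotient
\[
E_n(c)=\left[\frac{\pi_n(-c)}{\pi_n(c)}\right]^2
\left(\frac{1-c}{1+c}\right)^{\beta-\alpha}.
\]
Gautschi's conjecture, that $E_n(c)<1$ when $\alpha>-1$, was recently proved by
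Botta, Castillo and Tertuliano da Silva. We show that this inequality holds for
all $n$ and $c$ if and only if
$\alpha+\beta\geq-2-2\lfloor(\beta-\alpha)/2\rfloor$. On a fixed interval it
holds whenever $\alpha+\beta\geq-2/c^2$. We also examine the stronger property,
suggested by Gautschi's computations, that $E_n$ decreases with $c$. For
$\alpha+\beta\geq-1$ we prove that $E_n(c)$ is strictly decreasing in $c$ and
strictly increasing in $n$. Monotonicity in $c$ fails, however, for exponents
close to $(-1,-1)$, including exponents in Gautschi's range.
\end{abstract}

\maketitle

\section{Introduction}

Our standing assumptions are
\[
\alpha,\beta\in\mathbb R,\quad \alpha<\beta,\quad 0<c<1.
\]
The function $w(x)=(1-x)^\alpha(1+x)^\beta$ is smooth and positive on $[-c,c]$,
so no lower bound on the exponents is needed to define its monic orthogonal
polynomials $\pi_n=\pi_n(\,\cdot\,;c)$. These are the subrange Jacobi
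polynomials of \cite{Gautschi2012}. We write
\[
\lambda=\frac{\beta-\alpha}{2}>0,\quad r=-\frac{\alpha+\beta}{2},\quad
E_n(c)=\left[\frac{\pi_n(-c)}{\pi_n(c)}\right]^2
\left(\frac{1-c}{1+c}\right)^{2\lambda}.
\]

Gautschi \cite{Gautschi2018} found that the derivative in $c$ of a zero $x$ of
$\pi_n$ has the sign of $(c-x)^{-1}-E_n(c)(c+x)^{-1}$. All positive zeros
therefore increase with $c$ as long as
\begin{equation}\label{eq:gautschi}
E_n(c)<1,
\end{equation}
and he conjectured \eqref{eq:gautschi} for all $n\geq1$ when $-1<\alpha<\beta$.
Milovanovi\'c proved it when $\beta-\alpha\geq c|\alpha+\beta|$, that is, when
$w$ increases on $[-c,c]$; see \cite[Corollary~2.3]{BCT}. The full conjecture
is a theorem of Botta, Castillo and Tertuliano da Silva
\cite[Theorem~1.2]{BCT}, obtained by excluding a first crossing in $c$.

Two questions are left open by that work. The first concerns the range. The
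appendix of \cite{BCT}, which develops an AI-generated reflection argument
communicated by Matuzas, proves \eqref{eq:gautschi} for every $n\geq1$ and all
real $\alpha<\beta$ with
\begin{equation}\label{eq:known}
\alpha+\beta\geq\max\left\{-5,-\frac2{c^2}\right\};
\end{equation}
see \cite[Theorem~A.2]{BCT}. Thus \eqref{eq:gautschi} was known for all $n$ and
all $c$ when $\alpha+\beta\geq-2$ or $\beta\geq0$. Our main result gives the
exact range.

\begin{theorem}\label{thm:range}
Let $\alpha<\beta$ be real. Then $E_n(c)<1$ for every $n\geq1$ and every
$0<c<1$ if and only if
\begin{equation}\label{eq:range}
\alpha+\beta\geq-2-2\left\lfloor\frac{\beta-\alpha}{2}\right\rfloor .
\end{equation}
If \eqref{eq:range} fails and $n=\lceil\lambda\rceil$, then
$\lim_{c\uparrow1}E_n(c)$ exists and belongs to $(1,\infty]$.
\end{theorem}

Condition \eqref{eq:range} reads $r\leq\lfloor\lambda\rfloor+1$: no integer
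$k$ satisfies $\lambda<k<r$. It adds to the earlier regions the closed
triangles
\[
\mathcal T_k=\{|\alpha+2k+1|\leq\beta+1\leq1\},\quad k=1,2,\dots,
\]
shown in Figure~\ref{fig:range}. For exponents outside this range, the next
theorem reduces the problem to finitely many degrees and removes the bound $-5$
from \eqref{eq:known}.

\begin{theorem}\label{thm:fixed}
Let $\alpha<\beta$ be real and $0<c_1<1$. Then $E_n<1$ on $(0,c_1]$ for every
$n\geq1$ under either of the following conditions:
\begin{enumerate}
\item[(i)] $E_n<1$ on $(0,c_1]$ for $1\leq n<r$;
\item[(ii)] $\alpha+\beta\geq-2/c_1^2$.
\end{enumerate}
\end{theorem}

The second question arises inside Gautschi's own range. It is observed in
\cite[Section~1]{BCT} that his plots point to a stronger property, namely that
$E_n$ is a decreasing function of $c$. We prove this on a half-plane, and show
that it is false in general.

\begin{theorem}\label{thm:monotone}
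Let $\alpha<\beta$ be real.
\begin{enumerate}
\item[(i)] If $\alpha+\beta\geq-1$, then, for every $n\geq1$ and $0<c<1$,
\[
E_n'(c)<0,\quad E_{n-1}(c)<E_n(c)<1,\quad \lim_{k\to\infty}E_k(c)=1.
\]
\item[(ii)] There are $0<c_1<c_2<1$ such that $E_1(c_1)<E_1(c_2)$ whenever
$(\alpha,\beta)$ is sufficiently close to $(-1,-1)$.
\end{enumerate}
\end{theorem}

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[x=1.05cm,y=1.05cm,font=\scriptsize]
\fill[black!10] (-8,0)--(-2,0)--(-1,-1)--(1.5,1.5)--(-8,1.5)--cycle;
\foreach \k in {1,2,3}{
  \filldraw[fill=black!30] ({-2*\k-2},0)--({-2*\k-1},-1)--({-2*\k},0)--cycle;
  \node at ({-2*\k-1},-0.4) {$\mathcal T_{\k}$};}
\draw (-2,0)--(-1,-1);
\draw[dotted] (-1.6,-1.6)--(1.5,1.5) node[right] {$\beta=\alpha$};
\draw[dashed] (-0.5,-0.5)--(-2.5,1.5) node[above] {$\alpha+\beta=-1$};
\draw[->] (-8.2,0)--(1.8,0) node[right] {$\alpha$};
\draw[->] (0,-1.6)--(0,1.8) node[above] {$\beta$};
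\foreach \x in {-8,-6,-4,-2} \node[above] at (\x,0) {$\x$};
\draw (-0.05,-1)--(0.05,-1) node[right] {$-1$};
\end{tikzpicture}
\caption{The range \eqref{eq:range}. The light region was already known, and the
triangles $\mathcal T_k$ continue indefinitely to the left. The inequality fails
for some $n$ and $c$ at each unshaded point with $\alpha<\beta$.
Theorem~\ref{thm:monotone}(i) applies on and to the right of the dashed line.}
\label{fig:range}
\end{figure}

The first-crossing induction used below, and the comparison of the zeros with
their reflections, come from \cite{BCT}. What is new in the proof of
Theorem~\ref{thm:range} is an exact formula for the derivative at a crossing,
whose sign is evident when $n\geq r$, together with a comparison weight that
handles $n\leq\lambda$. Theorem~\ref{thm:monotone}(i) follows from a Freud-type
equation for the Verblunsky coefficients of the associated weight on the unit
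circle. Magnus \cite{Magnus} used equations of this kind to determine the signs
of such coefficients for a constant weight on an arc. Here the coefficients
play the part of external fields in an Ising chain, which allows us to apply
Ginibre's inequality \cite{Ginibre}. A different connection, in which Verblunsky
coefficients encode the couplings of a chain, appears in \cite{DMY}.

Section~\ref{sec:boundary} contains the basic identities.
Section~\ref{sec:sufficient} proves the sufficiency of \eqref{eq:range} and
Theorem~\ref{thm:fixed}, and Section~\ref{sec:necessary} proves its necessity.
The two parts of Theorem~\ref{thm:monotone} occupy Sections~\ref{sec:monotone}
and~\ref{sec:failure}.

\section{The boundary identities and the derivative formula}
\label{sec:boundary}

Integrals in $x$ are taken over $[-c,c]$. Let $p_n$ be the orthonormal
polynomials with positive leading coefficients, so that
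\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\quad a_0=0.
\]
Let $x_{1,n}<\dots<x_{n,n}$ be the zeros of $p_n$ and $\Sigma_n$ their sum; then
$b_n=\Sigma_{n+1}-\Sigma_n$. Following \cite{BCT}, put
\[
U_n=\sqrt{w(c)}\,p_n(c),\quad V_n=(-1)^n\sqrt{w(-c)}\,p_n(-c),\quad
d_n=\frac{1-c^2}{2}(U_n^2-V_n^2).
\]
Both $U_n$ and $V_n$ are positive. With $\ell=\arctanh c$, define
\begin{equation}\label{eq:theta}
\theta_n=\log\frac{U_n}{V_n}=-\frac12\log E_n
=2\lambda\ell-2\sum_{i=1}^n\arctanh\frac{x_{i,n}}{c}.
\end{equation}
Thus \eqref{eq:gautschi} means $\theta_n>0$, and $\theta_0=2\lambda\ell>0$. All
these quantities are smooth in $c$, because the moments are.

For $n\geq1$ we also use
\begin{gather*}
N=n-r,\quad \xi=a_n\frac{U_{n-1}}{U_n},\quad \eta=a_n\frac{V_{n-1}}{V_n},\\
G_n^\pm=\int\frac{p_n^2\,w}{1\mp x}\,dx,\quad
H^\pm=\pm a_n\int\frac{p_np_{n-1}\,w}{1\mp x}\,dx,
\end{gather*}
writing $\xi_n,\eta_n$ when the degree varies. The numbers $G_n^\pm$, $H^\pm$
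are the usual auxiliary quantities of the ladder-operator method; compare
\cite{ChenIsmail}. The last identity of the next lemma is
\cite[Lemma~3.1]{BCT}.

\begin{lemma}\label{lem:identities}
For $n\geq1$, the numbers $G_n^\pm$ and $H^\pm$ are positive, and
\begin{align}
U_n^2-V_n^2&=\beta G_n^--\alpha G_n^+,\label{eq:I1}\\
c(U_n^2+V_n^2)&=2N+1-\alpha G_n^+-\beta G_n^-,\label{eq:I2}\\
\xi U_n^2+\eta V_n^2&=n-\alpha H^+-\beta H^-,\label{eq:I3}\\
c(\xi U_n^2-\eta V_n^2)&=\Sigma_n-\alpha H^++\beta H^-,\label{eq:I4}\\
H^\pm(1+H^\pm)&=a_n^2G_n^\pm G_{n-1}^\pm,\label{eq:I5}\\
d_n&=\lambda-\Sigma_n-(N+1)b_n.\label{eq:I6}
\end{align}
Identity \eqref{eq:I1} holds for $n=0$ as well.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:logw}
\frac{w'}{w}=\frac{\beta}{1+x}-\frac{\alpha}{1-x}
=\frac{2(\lambda+rx)}{1-x^2},\quad
\frac{xw'}{w}=\alpha+\beta-\frac{\alpha}{1-x}-\frac{\beta}{1+x}.
\end{equation}
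Comparing leading coefficients, we see that the integrals against $w$ of
\[
p_np_n',\quad xp_np_n',\quad x^2p_np_n',\quad a_np_n'p_{n-1},\quad
a_nxp_n'p_{n-1}
\]
are $0$, $n$, $\Sigma_n+nb_n$, $n$ and $\Sigma_n$. Those of $p_np_{n-1}'$ and
$xp_np_{n-1}'$ vanish. Integrating the derivatives of $wp_n^2$, $xwp_n^2$,
$a_nwp_np_{n-1}$, $a_nxwp_np_{n-1}$ and $(1-x^2)wp_n^2$ now gives
\eqref{eq:I1}--\eqref{eq:I4} and \eqref{eq:I6}.

Put $q_n^\pm=\int p_nw/(1\mp x)\,dx$. By orthogonality,
\begin{equation}\label{eq:second-kind}
\int\frac{p_np_k\,w}{1\mp x}\,dx=p_k(\pm1)q_n^\pm,\quad k\leq n.
\end{equation}
Hence $G_n^\pm=p_n(\pm1)q_n^\pm$ and $H^\pm=\pm a_np_{n-1}(\pm1)q_n^\pm$, and
the two have the same sign. Integrating the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
\sum_{k<n}p_k(\pm1)p_k(x)
=\pm a_n\frac{p_n(\pm1)p_{n-1}(x)-p_{n-1}(\pm1)p_n(x)}{1\mp x}
\end{equation}
against $w$ gives $1+H^\pm=\pm a_np_n(\pm1)q_{n-1}^\pm$. This proves
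\eqref{eq:I5}.
\end{proof}

Since $U_n^2-V_n^2=\int p_n^2w'\,dx$, the first formula in \eqref{eq:logw} shows
that
\begin{equation}\label{eq:small}
\theta_n(c)>0\quad\text{for every $n$ when } |r|c<\lambda.
\end{equation}

\begin{lemma}\label{lem:derivative}
For $n\geq1$,
\begin{align}
(1-c^2)\,\partial_c\theta_n
&=2\lambda-2(\alpha H^+-\beta H^-)+(\alpha G_n^++\beta G_n^-)(\xi-\eta)
\notag\\
&\qquad-\frac{(U_n^2-V_n^2)(\xi+\eta)}{c}\label{eq:der1}\\
&=2(\lambda-\Sigma_n)+(2N+1)(\xi-\eta)-\frac{2d_n(\xi+\eta)}{c}.
\label{eq:der2}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $c^{-n}\pi_n(ct;c)$ is monic in $t$ and orthogonal on $[-1,1]$
for the weight $w(ct)$. Differentiate its orthogonality relations in $c$. It
follows that $(c\partial_c+x\partial_x-n)\pi_n$ is the orthogonal projection of
$-(xw'/w)\pi_n$ onto the polynomials of degree less than $n$. By
\eqref{eq:logw}, \eqref{eq:second-kind} and \eqref{eq:CD},
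\[
\frac{(c\partial_c+x\partial_x)\pi_n}{\pi_n}
=n+\alpha\,\frac{G_n^+a_np_{n-1}/p_n-H^+}{1-x}
-\beta\,\frac{G_n^-a_np_{n-1}/p_n+H^-}{1+x}.
\]
At $x=\pm c$ the left-hand side is $c$ times the total derivative of
$\log|\pi_n(\pm c;c)|$, while $a_np_{n-1}/p_n$ equals $\xi$ at $c$ and $-\eta$
at $-c$. Subtracting the two values, we find
\[
\begin{split}
c\,\partial_c\theta_n=\frac{2\lambda c}{1-c^2}
&+\frac{\alpha G_n^+\xi-\beta G_n^-\eta-\alpha H^++\beta H^-}{1-c}\\
&+\frac{\alpha G_n^+\eta-\beta G_n^-\xi+\alpha H^+-\beta H^-}{1+c}.
\end{split}
\]
Together with \eqref{eq:I1}, this is \eqref{eq:der1}. To obtain \eqref{eq:der2},
substitute \eqref{eq:I2} and \eqref{eq:I4} and use
\[
2(\xi U_n^2-\eta V_n^2)-(U_n^2+V_n^2)(\xi-\eta)=(U_n^2-V_n^2)(\xi+\eta).
\qedhere
\]
\end{proof}

\section{The sufficient range}\label{sec:sufficient}

If $\beta\geq0$, then $\theta_n>0$ for all $n$ and $c$. This follows from
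\eqref{eq:I1} when $\alpha\leq0$. When $\alpha>0$ it is part of
\cite[Theorem~1.2]{BCT}, and also of Theorem~\ref{thm:monotone}(i), whose proof
does not use the present section. We may therefore assume here that
\[
\alpha<\beta<0,\quad\text{that is,}\quad 0<\lambda<r.
\]

\subsection{The crossing lemma}

\begin{lemma}[Crossing lemma]\label{lem:crossing}
Let $n\geq1$, and put $K=r-\alpha H^+-\beta H^->0$. At any $c$ for which
$\theta_n=0$,
\begin{equation}\label{eq:crossing}
K(1-c^2)\,\partial_c\theta_n=2r\lambda+2(n-r)|\alpha|G_n^+(\xi-\eta).
\end{equation}
In particular, if $n\geq r$, $\theta_n=0$ and $\theta_{n-1}\geq0$, then
$\partial_c\theta_n>0$.
\end{lemma}

\begin{proof}
Write $U_n=V_n=X$. By \eqref{eq:I1}, $\alpha G_n^+=\beta G_n^-=:R<0$. Put
\[
Y^+=\alpha(1+2H^+),\quad Y^-=\beta(1+2H^-).
\]
Then $Y^++Y^-=-2K$, and \eqref{eq:I3} gives $X^2(\xi+\eta)=K+N$. Formula
\eqref{eq:der1} becomes
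\begin{equation}\label{eq:crossing-a}
(1-c^2)\,\partial_c\theta_n=Y^--Y^++2R(\xi-\eta).
\end{equation}
By \eqref{eq:I5}, and then by \eqref{eq:I1} in degree $n-1$,
\[
\begin{split}
2K(Y^--Y^+)&=(Y^+)^2-(Y^-)^2\\
&=\alpha^2-\beta^2+4a_n^2R\,(\alpha G_{n-1}^+-\beta G_{n-1}^-)\\
&=4r\lambda-4RX^2(\xi^2-\eta^2)
=4r\lambda-4R(K+N)(\xi-\eta).
\end{split}
\]
Multiplying \eqref{eq:crossing-a} by $K$ now yields \eqref{eq:crossing}.
Finally, $\xi-\eta=a_n(U_{n-1}-V_{n-1})/X$ has the sign of $\theta_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\textup{(i)}]
We know that $\theta_n>0$ on $(0,c_1]$ for $0\leq n<r$. Let $n\geq r$ and assume
that $\theta_{n-1}>0$ on $(0,c_1]$. If $\theta_n$ had a zero in this interval,
then by \eqref{eq:small} it would have a smallest one, and
$\partial_c\theta_n\leq0$ there. Lemma~\ref{lem:crossing} excludes this, and the
result follows by induction.
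\end{proof}

\subsection{The initial degrees}

We use Markov's theorem in the following form \cite[Theorem~6.12.2]{Szego}. If
$\widehat w$ and $w$ are positive continuous weights and $\widehat w/w$ is
strictly increasing, then each zero of the $n$th orthogonal polynomial for
$\widehat w$ exceeds the corresponding zero for $w$.

\begin{lemma}\label{lem:initial}
If $-1\leq\beta<0$ and $1\leq n\leq\lambda$, then $E_n(c)<1$ for $0<c<1$.
\end{lemma}

\begin{proof}
Let $\widehat p_n$ be orthonormal on $[-c,c]$ for
$\widehat w(x)=(1-x)^{-2\lambda-1}$. The ratio
\[
\frac{\widehat w(x)}{w(x)}=(1-x)^{-1-\beta}(1+x)^{-\beta}
\]
is strictly increasing. So is $(c+x)/(c-x)$ on $(-c,c)$, and Markov's theorem
gives
\[
\left|\frac{\pi_n(-c)}{\pi_n(c)}\right|
<\left|\frac{\widehat p_n(-c)}{\widehat p_n(c)}\right|.
\]
On the other hand,
\[
\Bigl[(1-x)^{-2\lambda}\widehat p_n(x)^2\Bigr]_{-c}^{c}
=2\lambda+2\int(1-x)\widehat p_n\widehat p_n'\,\widehat w\,dx
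=2(\lambda-n)\geq0.
\]
Hence $[\widehat p_n(-c)/\widehat p_n(c)]^2\leq((1+c)/(1-c))^{2\lambda}$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:range}]
Suppose that $r\leq\lfloor\lambda\rfloor+1$. Then $\beta=\lambda-r\geq-1$, and
every integer $n<r$ satisfies $n\leq\lambda$. By Lemma~\ref{lem:initial},
condition (i) of Theorem~\ref{thm:fixed} holds for every $c_1<1$.
\end{proof}

\subsection{A fixed interval}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}\textup{(ii)}]
The hypothesis is $rc_1^2\leq1$. For $r\leq2$ the assertion is contained in
\eqref{eq:known}, so let $r>2$ and $k=\lceil r\rceil$. By part (i), it suffices
to show that $\theta_1,\dots,\theta_k$ have no zero in $(0,c_1]$. Otherwise, let
$c$ be the smallest point at which one of them, say $\theta_n$, vanishes. At
this point $\theta_0,\dots,\theta_k\geq0$ and $\partial_c\theta_n\leq0$, so
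Lemma~\ref{lem:crossing} forces $n<r$. In particular $n+1\leq k$.

The ratio $w(x)/w(-x)$ is strictly increasing. Markov's theorem therefore gives
$x_{i,j}>-x_{j+1-i,j}$, as in \cite[Lemma~A.3]{BCT}. Consequently
$\sum_i\psi(x_{i,j})>0$ for every odd, strictly increasing $\psi$. Take
$\psi(x)=x$ and $\psi(x)=c\arctanh(x/c)-x$, and use \eqref{eq:theta}. We obtain
\[
0<\Sigma_j<c\lambda\ell,\quad 1\leq j\leq k.
\]
Identity \eqref{eq:I6} now gives
\[
0=d_n=\lambda-(r-n)\Sigma_n+(r-n-1)\Sigma_{n+1}
\geq\lambda-\max\{r-n,1\}\,c\lambda\ell.
\]
This is impossible, since
$\max\{r-n,1\}\,c\ell\leq(r-1)c\ell\leq(1-c^2)\ell/c<1$.
\end{proof}

\begin{remark}
The order $c^{-2}$ is correct. Fix $\lambda$, take $\alpha+\beta=-4/c^2$, and
let $c\downarrow0$. The substitution $x=ct$ in \eqref{eq:theta} shows that
$\theta_1/c$ tends to a negative multiple of
\[
\int_0^1(2t^2-1)e^{2t^2}dt
=\sum_{k\geq0}\frac{2^k(2k-1)}{k!\,(2k+1)(2k+3)}
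>-\frac13+\frac2{15}+\frac6{35}+\frac{20}{189}>0.
\]
So $E_1(c)>1$ for small $c$.
\end{remark}

\section{The complementary range}\label{sec:necessary}

Put $k=\lfloor\lambda\rfloor$ and $\varepsilon=1-c$. In this section $C$ denotes
positive constants depending only on $\alpha$ and $\beta$, and $\varepsilon$ is
small. The following proposition completes the proof of
Theorem~\ref{thm:range}.

\begin{proposition}\label{prop:necessary}
Let $r>k+1$ and $n=\lceil\lambda\rceil$. If $\lambda$ is not an integer, then
$E_n(c)\to\infty$ as $c\uparrow1$. If $\lambda$ is an integer, then $\beta<-1$
and
\[
\lim_{c\uparrow1}E_n(c)
=\left[\frac{|\beta|(|\beta|+1)\cdots(|\beta|+n-1)}{n!}\right]^2>1.
\]
\end{proposition}

\begin{proof}
Suppose first that $k<\lambda<k+1=n$. Write the zeros of $\pi_n$ as $1-y_i$,
with $y_1<\dots<y_n$. Fix $i$, and let
\[
q(x)=\sum_{j<i}q_j\left(\frac{1-x}{\varepsilon}\right)^j,\quad\sum_{j<i}q_j^2=1,
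\]
vanish at $1-y_1,\dots,1-y_{i-1}$. Gaussian quadrature gives
\[
y_i\int q^2w\,dx\leq\int(1-x)q^2w\,dx.
\]
The interval $[1-2\varepsilon,1-\varepsilon]$ contributes at least
$C^{-1}\varepsilon^{\alpha+1}$ to $\int q^2w\,dx$, by the equivalence of norms on
polynomials of degree less than $i$. Since
$q^2\leq i((1-x)/\varepsilon)^{2i-2}$ on $[-c,c]$, the integral on the right is
at most
\[
C\varepsilon^{2-2i}\bigl(1+\varepsilon^{\alpha+2i}+\varepsilon^{\beta+1}\bigr)
\log\frac1\varepsilon.
\]
It follows that
\[
y_i\leq C\bigl(\varepsilon^{r+\lambda+1-2i}+\varepsilon
+\varepsilon^{2(\lambda+1-i)}\bigr)\log\frac1\varepsilon.
\]
For $i\leq k$ the three exponents are at least $1$. For $i=k+1$ the smallest is
\[
\delta=\min\{r+\lambda-2k-1,\ 1,\ 2(\lambda-k)\}>\lambda-k>0.
\]
Thus all the zeros tend to $1$, so $|\pi_n(-c)|\geq1$, while
$\pi_n(c)\leq\prod_iy_i\leq C\varepsilon^{k+\delta}\log^n(1/\varepsilon)$. Hence
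\[
E_n(c)\geq C^{-1}\varepsilon^{2(\lambda-k-\delta)}\log^{-2n}(1/\varepsilon)
\longrightarrow\infty.
\]

Now let $\lambda=n$, so that $\alpha+2n=\beta=n-r<-1$. Under
$x=1-\varepsilon y$, the weight becomes a multiple of
$y^\alpha(1-\varepsilon y/2)^\beta$ on $[1,2/\varepsilon-1]$. Its moments of
order $j\leq2n-1$ tend to $\int_1^\infty y^{\alpha+j}dy$. Indeed, dominated
convergence applies on $y\leq1/\varepsilon$, and the remaining part is
$O(\varepsilon^{\beta-\alpha-j})=O(\varepsilon)$. Therefore
$(-\varepsilon)^{-n}\pi_n(1-\varepsilon y)$ converges coefficientwise to the
monic polynomial $P$ of degree $n$ orthogonal to $1,\dots,y^{n-1}$ for the
weight $y^\alpha$ on $[1,\infty)$. Integration by parts verifies the Rodrigues
formula
\[
P(y)=\frac{y^{-\alpha}}{\beta(\beta-1)\cdots(\beta-n+1)}\,
\frac{d^n}{dy^n}\bigl[(y-1)^ny^{\alpha+n}\bigr];
\]
the boundary terms vanish at $1$ and are $O(y^\beta)$ at infinity. The zeros of
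$\pi_n$ are $1-O(\varepsilon)$, so $|\pi_n(-c)|\to2^n$. As
$\pi_n(c)\sim\varepsilon^n|P(1)|$, we conclude that $E_n(c)\to P(1)^{-2}$, which
is the stated value.
\end{proof}

\section{Monotonicity}\label{sec:monotone}

\subsection{An equation on the unit circle}

In this section we allow $c=0$, and we introduce a parameter $\tau\geq0$. Write
$c=2\rho/(1+\rho^2)$ with $0\leq\rho<1$. For $z=e^{i\phi}$, let
$d\mu=W\,d\phi/2\pi$ be the probability measure with
\begin{equation}\label{eq:W}
W\propto|1-\rho z|^{2\alpha}\,|1+\rho z|^{2\beta}\,|1-z|\,|1+z|^{1+2\tau}.
\end{equation}
When $\tau=0$, $W$ is a multiple of $w(c\cos\phi)|\sin\phi|$.

We recall some standard facts from \cite{Simon}. Let $\varphi_j$ be the
orthonormal polynomials of $\mu$, let $\varphi_j^*$ be their reversals, and put
$B_j=\varphi_j/\varphi_j^*$. The Verblunsky coefficients
$\gamma_j=\int z\varphi_j\overline{\varphi_j^*}\,d\mu$ lie in $(-1,1)$ and depend
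continuously on $(c,\tau)$. Let $f_j$ be the Schur iterates of $\mu$, and write
$u\oplus v=(u+v)/(1+uv)$. On $(-1,1)$ this operation is addition in the
coordinate $\arctanh u$. Szeg\H{o}'s recursion and Geronimus' theorem state that
\begin{equation}\label{eq:schur}
B_0=1,\quad B_{j+1}=(-\gamma_j)\oplus zB_j,\quad f_j=\gamma_j\oplus zf_{j+1}.
\end{equation}
In the open disc, $f_j$ is the limit as $J\to\infty$ of the functions obtained by
replacing $f_J$ by $0$ in this recursion. Khrushchev's formula
(\cite{Khrushchev}; see also \cite[Section~9.2]{Simon}) states that
\begin{equation}\label{eq:khrushchev}
\int\frac{\zeta+z}{\zeta-z}\,|\varphi_j(\zeta)|^2d\mu(\zeta)
=\frac{1+zB_j(z)f_j(z)}{1-zB_j(z)f_j(z)},\quad|z|<1.
\end{equation}

Put
\[
\kappa_j=(-1)^j\gamma_j\quad(j\geq0),\quad\kappa_{-1}=1,\quad
m_j(z)=\frac{f_j-zB_j}{1-zB_jf_j},
\]
and define
\[
M_j^+=(-1)^jm_j(-\rho),\quad M_j^-=-m_j(\rho).
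\]
These numbers lie in $(-1,1)$.

\begin{lemma}\label{lem:string}
For every $j\geq0$,
\begin{equation}\label{eq:string}
(j+2-2r+\tau)\kappa_j=
\begin{cases}
\tau+\beta M_j^+-\alpha M_j^-,&j\text{ even},\\
1+\tau+\beta M_j^++\alpha M_j^-,&j\text{ odd}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The density $|\varphi_j|^2W$ is Lipschitz. Hence \eqref{eq:khrushchev} is bounded
in the disc, and so is $(1-zB_jf_j)^{-1}$. The identity
\[
m_j=-zB_j+\frac{f_j\,(1-z^2B_j^2)}{1-zB_jf_j}
\]
shows that $m_j$ is bounded, with radial limits $m_j(1)=-1$ and
$m_j(-1)=(-1)^j$. It has real Taylor coefficients, and $m_j(0)=\gamma_j$. Put
$\chi=z\varphi_j\overline{\varphi_j^*}=z^{1-j}\varphi_j^2$ on the circle. Taking
real parts in \eqref{eq:khrushchev}, we have almost everywhere on the circle
\[
\im m_j=-\frac{1-|f_j|^2}{|1-zB_jf_j|^2}\,\im(zB_j)=-W\im\chi.
\]

Next, $\partial_\phi\chi=iz((1-j)\varphi_j+2z\varphi_j')\overline{\varphi_j^*}$.
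The polynomial $z((1-j)\varphi_j+2z\varphi_j')$ differs from $(j+1)z\varphi_j$ by
a combination of $z,\dots,z^j$, all of which are orthogonal to $\varphi_j^*$.
Integration by parts therefore gives
\begin{equation}\label{eq:string-a}
(j+1)\gamma_j=\int\partial_\phi\im\chi\,d\mu
=\int_0^{2\pi}(\partial_\phi\log W)\,\im m_j\,\frac{d\phi}{2\pi}.
\end{equation}
For $-1<t<1$ we have $\partial_\phi\log|1-tz|^2=2\sum_{k\geq1}t^k\sin k\phi$, so
\[
\int_0^{2\pi}\bigl(\partial_\phi\log|1-tz|^2\bigr)\im m_j\,\frac{d\phi}{2\pi}
=m_j(t)-\gamma_j.
\]
This extends to $t=\pm1$ by dominated convergence, since the first factor is
bounded by $2/|\sin\phi|$ and $\im m_j=O(|\sin\phi|)$. Inserting \eqref{eq:W}
into \eqref{eq:string-a}, we obtain
\[
(j+2+\alpha+\beta+\tau)\gamma_j
=\alpha m_j(\rho)+\beta m_j(-\rho)-\tfrac12+(-1)^j\bigl(\tfrac12+\tau\bigr).
\]
Multiplication by $(-1)^j$ gives \eqref{eq:string}.
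\end{proof}

\subsection{Two Ising chains}

For $i\geq-1$ define the fields
\[
h_i^+=\kappa_i,\quad h_i^-=(-1)^{i+1}\kappa_i.
\]
They agree at odd sites and are opposite at even sites. Put
\begin{align*}
L_j^+&=(-1)^{j+1}B_{j+1}(-\rho),& F_j^+&=(-1)^jf_j(-\rho),\\
L_j^-&=B_{j+1}(\rho),& F_j^-&=-f_j(\rho).
\end{align*}
By \eqref{eq:schur}, for either sign we have $L_{-1}=1$ and
\begin{equation}\label{eq:cavity}
L_j=h_j\oplus\rho L_{j-1},\quad F_j=h_j\oplus\rho F_{j+1},\quad
M_j=h_j\oplus\rho L_{j-1}\oplus\rho F_{j+1}.
\end{equation}

Fix $J\geq1$. Let $\langle\,\cdot\,\rangle^\pm$ denote expectation over
$s_{-1},\dots,s_J\in\{-1,1\}$ with probabilities proportional to
\[
(1+F_J^\pm s_J)\prod_{i=-1}^{J-1}(1+h_i^\pm s_i)(1+\rho s_is_{i+1}).
\]
The spins can be summed out from either end by means of
\begin{equation}\label{eq:rules}
\begin{gathered}
\sum_{s=\pm1}(1+us)(1+\rho ss')=2(1+\rho us'),\\
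(1+us)(1+vs)=(1+uv)\bigl(1+(u\oplus v)s\bigr).
\end{gathered}
\end{equation}
In view of \eqref{eq:cavity}, this gives $\langle s_j\rangle^\pm=M_j^\pm$ for
$0\leq j<J$.

The next lemma is an instance of Ginibre's inequality \cite{Ginibre}. We include
the short proof.

\begin{lemma}\label{lem:ginibre}
If $\kappa_i\geq0$ for all $i$, then
$|\langle s_A\rangle^-|\leq\langle s_A\rangle^+$ for every product
$s_A=\prod_{i\in A}s_i$. In particular, $|M_j^-|\leq M_j^+$.
\end{lemma}

\begin{proof}
We have $|h_i^-|\leq h_i^+$. Since $|u\oplus v|\leq|u|\oplus|v|$, truncating the
recursion for $F_J^\pm$ and passing to the limit gives $|F_J^-|\leq F_J^+$. Take
the product of the two measures, and write the spins of the minus chain as
$t_is_i$. Then $\langle s_A\rangle^+\pm\langle s_A\rangle^-$ is a positive
multiple of
\[
\sum_t(1\pm t_A)\sum_ss_A\,\Pi_t(s).
\]
Here $\Pi_t(s)$ is a product of factors $(1+uS)(1+vS)=(1+uv)+(u+v)S$, where $S$
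is a product of spins and $|v|\leq u\leq1$. Thus $\Pi_t$ is a polynomial in the
spins with non-negative coefficients, and each inner sum is non-negative.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $\alpha+\beta\geq-1$, $\tau\geq0$ and $0<c<1$. If $\kappa_j\geq0$ for all
$j$, then $\kappa_j>0$ for all $j$.
\end{lemma}

\begin{proof}
The factor $j+2-2r+\tau$ in \eqref{eq:string} is positive. By
Lemma~\ref{lem:ginibre},
\begin{equation}\label{eq:simple}
\beta M_j^+\pm\alpha M_j^-\geq(\beta-|\alpha|)M_j^+,\quad
\beta-|\alpha|=\min\{\beta-\alpha,\alpha+\beta\}\geq-1.
\end{equation}
Also $0<\rho L_{j-1}^+\leq M_j^+<1$, by \eqref{eq:cavity}. Hence $\kappa_j>0$ for
odd $j$. If $\alpha>0$, then \eqref{eq:simple} settles the even indices too.

Let $\alpha\leq0$, and suppose that $\kappa_j=0$ for some even $j$. For even
$i\geq0$ put $Z_i=\beta M_i^+-\alpha M_i^-$. By \eqref{eq:string},
\begin{equation}\label{eq:Z}
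Z_i\geq-\tau,\quad Z_j=-\tau.
\end{equation}
Take $J=j+3$. The two chains have the same fields at the sites $j-1$, $j$ and
$j+1$. By \eqref{eq:rules}, in both of them the conditional mean of $s_j$ given
$s_{j-2}$ and $s_{j+2}$ is
\[
\bigl[\rho(\kappa_{j-1}\oplus\rho s_{j-2})\bigr]\oplus
\bigl[\rho(\kappa_{j+1}\oplus\rho s_{j+2})\bigr]
=\tanh(u+vs_{j-2}+v's_{j+2}).
\]
Here $v,v'\geq0$, and $u>0$ because $\kappa_{j\pm1}>0$. For $j=0$ the first
bracket is the constant $\rho$; then $v=0$, and all terms involving the site
$j-2$ are to be omitted.

Write this function as $A_0+A_1s_{j-2}+A_2s_{j+2}-A_3s_{j-2}s_{j+2}$. Evaluating
at the four choices of signs, we find that $A_1,A_2\geq0$, $A_1+A_2<1$, and
$A_0\mp A_3=g(v\pm v')$, where
\[
g(t)=\frac{\tanh(u+t)+\tanh(u-t)}{2}=\frac{\sinh2u}{\cosh2u+\cosh2t}.
\]
Since $g$ is positive and decreases with $|t|$, we have $A_0>A_3\geq0$. Put
$\omega^\pm=\langle s_{j-2}s_{j+2}\rangle^\pm$. Then $\omega^-\leq\omega^+\leq1$
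by Lemma~\ref{lem:ginibre}. Taking expectations in both chains and using
$\alpha\leq0$, we obtain
\[
\begin{split}
Z_j-A_1Z_{j-2}-A_2Z_{j+2}
&=\beta(A_0-A_3\omega^+)-\alpha(A_0-A_3\omega^-)\\
&\geq(\beta-\alpha)(A_0-A_3\omega^+)>0.
\end{split}
\]
Thus $Z_j>-(A_1+A_2)\tau\geq-\tau$, contrary to \eqref{eq:Z}.
\end{proof}

\begin{proposition}\label{prop:signs}
If $\alpha+\beta\geq-1$, $\tau=0$ and $0<c<1$, then $\kappa_j>0$ for every
$j\geq0$.
\end{proposition}

\begin{proof}
First fix $\tau>0$ and $c_1<1$, and let $c$ vary in $[0,c_1]$. Since
$|M_j^\pm|<1$, equation \eqref{eq:string} gives $\kappa_j=O(1/j)$ uniformly in
$c$. From \eqref{eq:cavity} and $|u\oplus v|\leq|u|+|v|$ we get
\[
|M_j^\pm|\leq\sum_{i\geq-1}\rho^{|i-j|}|\kappa_i|,
\]
which tends to $0$ uniformly as $j\to\infty$. Because $\tau>0$, equation
\eqref{eq:string} then shows that $\kappa_j>0$ on all of $[0,c_1]$ for $j$
beyond some $j_0$.

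Let $S$ be the set of $c\in[0,c_1]$ at which every $\kappa_j$ is positive. It is
relatively open, since only finitely many indices are involved. It contains
$0$, where $M_j^\pm=h_j^\pm$ and \eqref{eq:string} says that
$(j+2+\tau)\kappa_j$ equals $\tau$ or $1+\tau$. It is closed by
Lemma~\ref{lem:strict}. Hence $S=[0,c_1]$.

Letting $\tau\downarrow0$ gives $\kappa_j\geq0$ for all $j$ when $\tau=0$, and
Lemma~\ref{lem:strict} makes these inequalities strict.
\end{proof}

\subsection{Return to the interval}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}\textup{(i)}]
Take $\tau=0$. After scaling to $[-c,c]$, the Geronimus relations
\cite[Theorem~13.1.7]{Simon} are, for $n\geq0$,
\begin{align*}
a_{n+1}^2&=\frac{c^2}{4}(1+\kappa_{2n-1})(1-\kappa_{2n}^2)(1-\kappa_{2n+1}),\\
b_n&=\frac c2\bigl[(1+\kappa_{2n-1})\kappa_{2n}
-(1-\kappa_{2n-1})\kappa_{2n-2}\bigr];
\end{align*}
the last term is absent when $n=0$. The three-term recurrence at $\pm c$ gives
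\[
\xi_{n+1}=\frac{a_{n+1}^2}{c-b_n-\xi_n},\quad
\eta_{n+1}=\frac{a_{n+1}^2}{c+b_n-\eta_n},\quad \xi_0=\eta_0=0.
\]
By induction,
\[
\xi_n=\frac c2(1-\kappa_{2n-1})(1+\kappa_{2n-2}),\quad
\eta_n=\frac c2(1-\kappa_{2n-1})(1-\kappa_{2n-2}).
\]
Proposition~\ref{prop:signs} now yields
\[
\theta_{n-1}-\theta_n=\log\frac{\xi_n}{\eta_n}=2\arctanh\kappa_{2n-2}>0.
\]
Since $G_n^\pm\leq1/(1-c)$, identities \eqref{eq:I1} and \eqref{eq:I2} show that
$U_n^2-V_n^2$ stays bounded while $U_n^2+V_n^2\to\infty$. Thus $\theta_n$
decreases strictly to $0$. In particular, $\theta_n>0$ and $d_n>0$.

Finally, substitute $\lambda-\Sigma_n=d_n+(N+1)b_n$ and the above expressions for
$b_n$, $\xi_n$ and $\eta_n$ into \eqref{eq:der2}. The result is
\[
\begin{split}
(1-c^2)\,\partial_c\theta_n={}&c(N+1)(1+\kappa_{2n-1})\kappa_{2n}\\
&+cN(1-\kappa_{2n-1})\kappa_{2n-2}+2d_n\kappa_{2n-1}.
\end{split}
\]
For $n\geq1$ we have $N=n-r\geq1/2$, so each term is positive. All the
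assertions follow from $E_n=e^{-2\theta_n}$.
\end{proof}

\section{Failure of monotonicity in degree one}\label{sec:failure}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}\textup{(ii)}]
With $x=\tanh u$, the zero of $\pi_1$ is
\[
x_{1,1}=\frac{\int_{-\ell}^{\ell}\tanh u\;e^{2\lambda u}\cosh^{2r-2}u\,du}
{\int_{-\ell}^{\ell}e^{2\lambda u}\cosh^{2r-2}u\,du}.
\]
For fixed $\ell$, the function $\theta_1=2\lambda\ell-2\arctanh(x_{1,1}/c)$ is
therefore real-analytic in $(\lambda,r)\in\mathbb R^2$ and odd in $\lambda$.
Hence $\theta_1/\lambda$ extends continuously to $\lambda=0$. At
$(\lambda,r)=(0,1)$, that is, at $\alpha=\beta=-1$, its value is
\[
\Psi(\ell)=2\ell-\frac{4}{\ell\tanh\ell}\int_0^\ell u\tanh u\,du.
\]
As $\ell\downarrow0$, we have $\Psi(\ell)\sim2\ell/3$. As $\ell\to\infty$, the
integral is $\ell^2/2+O(1)$, so $\Psi(\ell)\to0$. Choose $\ell_1<\ell_2$ with
$\Psi(\ell_1)>\Psi(\ell_2)$, and put $c_i=\tanh\ell_i$. By continuity,
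$\theta_1(c_1)>\theta_1(c_2)$ for all $(\lambda,r)$ near $(0,1)$ with
$\lambda>0$. This says that $E_1(c_1)<E_1(c_2)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:range} decides, for every pair of real exponents
$\alpha<\beta$, whether \eqref{eq:gautschi} holds in all degrees and on all
intervals. When it does not, Theorem~\ref{thm:fixed} shows that the smallest
radius at which it fails exceeds $r^{-1/2}$ and is attained in a degree $n<r$.

The result on monotonicity is less complete. Within Gautschi's range,
Theorem~\ref{thm:monotone}(i) covers everything except the triangle
$-1<\alpha<\beta<-1-\alpha$, and part (ii) provides counterexamples in that
triangle. We have not determined the exact subset of the triangle on which every
$E_n$ decreases. Proposition~\ref{prop:signs} does not extend to any point of
it, because there $\kappa_1$ tends to the negative value
$(\alpha+\beta+1)/(\alpha+\beta+3)$ as $c\uparrow1$.

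\begin{thebibliography}{99}

\bibitem{BCT}
V.~Botta, K.~Castillo, and L.~Tertuliano da Silva,
\emph{A proof of Gautschi's conjecture on subrange Jacobi polynomials},
arXiv:2608.05963 (2026).

\bibitem{ChenIsmail}
Y.~Chen and M.~E.~H. Ismail,
\emph{Jacobi polynomials from compatibility conditions},
Proc. Amer. Math. Soc. \textbf{133} (2005), 465--472.

\bibitem{DMY}
D.~Damanik, P.~Munger, and W.~N. Yessen,
\emph{Orthogonal polynomials on the unit circle with Fibonacci Verblunsky
coefficients, II. Applications}, arXiv:1305.6647 (2013).

\bibitem{Gautschi2012}
W.~Gautschi, \emph{Sub-range Jacobi polynomials},
Numer. Algorithms \textbf{61} (2012), 649--657.

\bibitem{Gautschi2018}
W.~Gautschi, \emph{On the zeros of subrange Jacobi polynomials},
Numer. Algorithms \textbf{79} (2018), 759--768.

\bibitem{Ginibre}
J.~Ginibre, \emph{General formulation of Griffiths' inequalities},
Comm. Math. Phys. \textbf{16} (1970), 310--328.

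\bibitem{Khrushchev}
S.~Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence
of Wall's continued fractions in $L^2(\mathbb T)$},
J. Approx. Theory \textbf{108} (2001), 161--248.

\bibitem{Magnus}
A.~P. Magnus, \emph{Freud equations for Legendre polynomials on a circular arc
and solution of the Gr\"unbaum--Delsarte--Janssen--Vries problem},
J. Approx. Theory \textbf{139} (2006), 75--90.

\bibitem{Simon}
B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2,
Amer. Math. Soc. Colloq. Publ., vol.~54, Providence, RI, 2005.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ., vol.~23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
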